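# Separation Properties of Deformation Spaces of Affine Space Forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We answer a question of Goldman in the negative: the deformation space of complete affine structures on a torus bundle over the circle need not be Hausdorff. Among closed complete affine three-manifolds, the Hausdorff property fails exactly for the Heisenberg nilmanifolds. It also fails for every two-step nilmanifold, in every dimension. We then determine how deformation spaces behave under finite coverings. The realization theorem for finite extensions holds for all affine crystallographic groups, with no solvability assumption. The restriction map is a homeomorphism onto the fixed point set along each stratum of a finite stratification, but an example shows that it need not be one globally.

## Introduction

An *affine space form* is a quotient $M=\Gamma\backslash V$ of a real vector space by a group of affine maps acting freely, properly and cocompactly. The marked complete affine structures on $M$ form a *deformation space* $\mathcal D_c(M)$, the affine counterpart of Teichmüller space. Since point stabilizers in the affine group are not compact, there is no general reason for this space to be Hausdorff.

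The known computations nevertheless gave Hausdorff spaces. For the two-torus, $\mathcal D_c(M)$ is a plane [1]. For virtually polycyclic $\Gamma$, Baues [3] proved that points are closed, and that the space is Hausdorff when the unipotent shadow of $\Gamma$ is abelian. In dimension three this leaves the manifolds covered by Heisenberg nilmanifolds. He recorded the following question of Goldman [3, §2.2]: *does every three-dimensional torus bundle over the circle have a Hausdorff deformation space?*

We settle all three-dimensional cases. *The deformation space of a three-dimensional affine space form fails to be Hausdorff if and only if the fundamental group is nilpotent and not abelian* (Theorem 3.5). In that case we compute the space and list its inseparable pairs of points. The same phenomenon occurs for all nilmanifolds of class two (Theorem 3.1).

Our second subject is a finite normal extension $\Gamma\le\Delta$. For nilpotent $\Gamma$, Baues showed that restriction is a continuous bijection from the deformation space of $\Delta$ onto a fixed point set in that of $\Gamma$. He expected this map to be a homeomorphism on suitable strata, but not globally [3, §3.3]. We confirm both expectations (Theorems 1.5 and 3.7). The bijection and the stratification are obtained for *every* affine crystallographic group (Theorems 1.4 and 1.5). These two results are therefore independent of Auslander's conjecture that such groups are virtually polycyclic. We make no progress on that conjecture itself.

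**Broader context of the article.** The description of simply transitive affine actions by left-symmetric products is classical, see [9]. The three-dimensional actions were classified by Fried and Goldman [5]. What is new in Chapter 3 is the topology of the space of their conjugacy classes. If incomplete structures are admitted, the Hausdorff property already fails for the two-torus [4]. Wehler [10] has recently found non-separated points in Teichmüller spaces of complex nilmanifolds.

The averaging procedure in Chapter 1 is an algebraic form of the one used for almost homomorphisms by Grove, Karcher and Ruh [6] and by Kazhdan [8]. Proposition 1.2 adapts the usual argument for local separation of moduli of simple bundles.

**Structure of the article.** Chapter 1 treats arbitrary affine crystallographic groups by linear algebra. Chapter 2 presents the deformation space of a virtually polycyclic group as an orbit space of a unipotent group. Chapter 3 uses this model to prove the results on separation.

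### Notational conventions

We fix a real vector space $V$ of dimension $n$, and view affine maps of $V$ as endomorphisms of $V\oplus\mathbb R$ with last row $(0,\dots,0,1)$.

A homomorphism $\rho:\Gamma\to\mathrm{Aff}(V)$ is *crystallographic* if it is injective and defines a proper cocompact action. These homomorphisms form a space $\mathrm{Hom}_c(\Gamma)$, with the topology of pointwise convergence. We put
$$\mathcal D_c(\Gamma)=\mathrm{Hom}_c(\Gamma)/\mathrm{Aff}(V).$$
The quotient map is open. Hence $\mathcal D_c(\Gamma)$ is first countable, and a sequence converging to $[\rho]$ lifts to a sequence converging to $\rho$.

A *wfn-group* is a group with no nontrivial finite normal subgroup. Every affine crystallographic group is finitely generated, is wfn, and has virtual cohomological dimension $n$ [3, §1.1]. If $M$ is an affine space form with virtually polycyclic fundamental group, holonomy gives a homeomorphism $\mathcal D_c(M)\approx\mathcal D_c(\pi_1M)$, see [2] and [3, Chapter 2].

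## 1. Finite Extensions of Crystallographic Groups

No solvability assumption is made in this chapter.

### 1.1 Intertwining maps

For $\rho,\sigma\in\mathrm{Hom}_c(\Gamma)$, let $S(\rho,\sigma)$ be the vector space of endomorphisms $f$ of $V\oplus\mathbb R$ which have last row $(0,\dots,0,\lambda)$ for some $\lambda=\lambda(f)\in\mathbb R$ and satisfy
$$f\rho(\gamma)=\sigma(\gamma)f\qquad(\gamma\in\Gamma).$$
It suffices to impose these linear equations on a finite generating set. Let $S_0(\rho,\sigma)$ be the subspace where $\lambda=0$, and put $A_\rho=S_0(\rho,\rho)$. This is an associative algebra.

**Lemma 1.1.** *Every $f\in S(\rho,\sigma)$ with $\lambda(f)=1$ is invertible. The centralizer of $\rho(\Gamma)$ in $\mathrm{Aff}(V)$ is $1+A_\rho$, and $A_\rho^{\,n+1}=0$.*

*Proof.* The affine subspace $f(V)$ is invariant under $\sigma(\Gamma)$, and the action on it is proper and cocompact. Its dimension is therefore $\operatorname{vcd}\Gamma=n$. This proves the first two assertions.

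Suppose $a\in A_\rho$ has a complex eigenvalue $\mu\ne0$. Choose a real polynomial $q$ with $q(0)=0$ and $q(\mu)=-1$. Then $1+q(a)\in1+A_\rho$ is singular, a contradiction. So $A_\rho$ is an algebra of nilpotent matrices, and it is strictly triangular in some basis. $\square$

**The stratification.** Let $\mathcal D_c(\Gamma)_k$ be the set of classes $[\rho]$ with $\dim A_\rho=k$. This dimension is bounded and upper semicontinuous. We thus obtain a finite partition into locally closed sets.

**Proposition 1.2.** *Each stratum $\mathcal D_c(\Gamma)_k$ is locally Hausdorff.*

*Proof.* Let $\dim A_{\rho_0}=k$. In the preimage of the stratum, choose an open neighbourhood $\mathcal U$ of $\rho_0$ such that $\dim S_0(\rho,\sigma)\le k$ on $\mathcal U\times\mathcal U$.

If $\rho,\sigma\in\mathcal U$ are conjugate, then $\dim S(\rho,\sigma)=k+1$. Conversely, if $\dim S(\rho,\sigma)\ge k+1$, then $\lambda$ does not vanish on $S(\rho,\sigma)$, so $\rho$ and $\sigma$ are conjugate by Lemma 1.1. Conjugacy is thus a closed relation on $\mathcal U$. As the quotient map is open, the image of $\mathcal U$ is Hausdorff. $\square$

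### 1.2 The realization theorem

Let $\Delta$ be a wfn-group containing $\Gamma$ as a normal subgroup with finite quotient $F$. The wfn condition holds, for example, if $\Gamma$ is affine crystallographic and $F\to\mathrm{Out}(\Gamma)$ is injective. The group $F$ acts on $\mathcal D_c(\Gamma)$, and restriction defines a continuous map
$$r:\mathcal D_c(\Delta)\longrightarrow\mathcal D_c(\Gamma)^F .$$

Fix $\rho\in\mathrm{Hom}_c(\Gamma)$. For $\delta\in\Delta$, let $I_\rho(\delta)$ be the set of affine maps $f$ with $f\rho(\gamma)=\rho(\delta\gamma\delta^{-1})f$ for all $\gamma\in\Gamma$. This set is closed under affine combinations, and by Lemma 1.1 it consists of invertible maps. The class $[\rho]$ is fixed by $F$ exactly when all the $I_\rho(\delta)$ are nonempty.

Call $f:\Delta\to\mathrm{Aff}(V)$ *admissible* if
$$f(\delta)\in I_\rho(\delta),\qquad f(\gamma\delta)=\rho(\gamma)f(\delta)\qquad(\gamma\in\Gamma,\ \delta\in\Delta).$$
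Such a map also satisfies $f(\delta\gamma)=f(\delta)\rho(\gamma)$. It is specified by an arbitrary choice of $f(\delta)\in I_\rho(\delta)$ on coset representatives. Define
$$(\mathcal Rf)(\delta)=\frac1{|F|}\sum_{s\in\Delta/\Gamma}f(\delta s)f(s)^{-1}.$$
Each summand depends only on the coset of $s$ and lies in $I_\rho(\delta)$. Hence $\mathcal Rf$ is admissible.

**Lemma 1.3.** *If $f$ is admissible, then $\mathcal R^nf$ is a homomorphism extending $\rho$. If $f$ is already a homomorphism, then $\mathcal Rf=f$.*

*Proof.* The second assertion is immediate. Put $A=A_\rho$, and define $c(\delta,\epsilon)\in A$ by
$$f(\delta\epsilon)=(1+c(\delta,\epsilon))\,f(\delta)f(\epsilon).$$
Conjugation by $f(\delta)$, written $a\mapsto{}^\delta a$, preserves every power of $A$. Suppose that $c$ takes values in $A^m$, where $m\geq1$. Expanding $f(\delta\epsilon s)$ in two ways gives
$$c(\delta,\epsilon s)+{}^\delta c(\epsilon,s)\equiv c(\delta\epsilon,s)+c(\delta,\epsilon)\pmod{A^{m+1}}.$$
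Let $a(\delta)\in A^m$ be the average of $c(\delta,s)$ over $s\in\Delta/\Gamma$, so that $\mathcal Rf(\delta)=(1+a(\delta))f(\delta)$. Averaging the congruence yields
$$c(\delta,\epsilon)+a(\delta\epsilon)-{}^\delta a(\epsilon)-a(\delta)\equiv0\pmod{A^{m+1}}.$$
Modulo $A^{m+1}$, the left side is the function $c$ belonging to $\mathcal Rf$. Starting from $m=1$, after $n$ steps we reach $A^{n+1}=0$. So $\mathcal R^nf$ is an admissible homomorphism, and any such homomorphism extends $\rho$. $\square$

**Theorem 1.4.** *The map $r:\mathcal D_c(\Delta)\to\mathcal D_c(\Gamma)^F$ is a continuous bijection. In particular, $\Delta$ is isomorphic to a crystallographic subgroup of $\mathrm{Aff}(V)$ if and only if $F$ has a fixed point in $\mathcal D_c(\Gamma)$.*

*Proof.* If $[\rho]$ is fixed, admissible maps exist, and Lemma 1.3 extends $\rho$ to $\Delta$. The extended action is proper and cocompact. Its kernel is finite and normal, hence trivial. So $r$ is onto.

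Let $\sigma,\sigma'$ be two extensions of $\rho$, and put
$$h=\frac1{|F|}\sum_{s\in\Delta/\Gamma}\sigma'(s)\sigma(s)^{-1}.$$
This affine map satisfies $\sigma'(\delta)h=h\sigma(\delta)$ for all $\delta\in\Delta$. It is invertible by Lemma 1.1. So $r$ is injective. $\square$

**Theorem 1.5.** *For every $k$, the map $r$ restricts to a homeomorphism from $r^{-1}(\mathcal D_c(\Gamma)_k)$ onto $\mathcal D_c(\Gamma)_k^F$.*

*Proof.* Let $[\sigma_i]$ and $[\sigma]$ lie in $r^{-1}(\mathcal D_c(\Gamma)_k)$, with $r[\sigma_i]\to r[\sigma]$. After conjugation we may assume that the restrictions $\rho_i=\sigma_i|_\Gamma$ converge to $\rho=\sigma|_\Gamma$.

Fix a coset representative $\delta$. The linear spans of $I_{\rho_i}(\delta)$ and of $I_\rho(\delta)$ all have dimension $k+1$. They are the kernels of a convergent sequence of linear maps and of its limit, so they converge in the Grassmannian. We can therefore choose $f_i(\delta)\in I_{\rho_i}(\delta)$ tending to $\sigma(\delta)$.

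This gives maps $f_i$, admissible for $\rho_i$, which converge pointwise to $\sigma$. The formula for $\mathcal R$ is continuous, so $\mathcal R^nf_i\to\mathcal R^n\sigma=\sigma$. By Theorem 1.4, the extension $\mathcal R^nf_i$ of $\rho_i$ is conjugate to $\sigma_i$. Hence $[\sigma_i]\to[\sigma]$. $\square$

## 2. A Model for Deformation Spaces

From now on $\Gamma$ is a virtually polycyclic wfn-group of rank $n$.

**The algebraic hull.** We use two results from [2] and [3, §1.1].

1. The group $\Gamma$ is Zariski dense in the real points $H$ of a linear algebraic $\mathbb Q$-group, and consists of rational points. The unipotent radical $U$ of this group has dimension $n$ and contains its own centralizer. These properties determine $H$, the *real algebraic hull*. If $\Gamma$ is nilpotent, then $H=U$ is its Malcev hull.
2. A homomorphism $\rho:\Gamma\to\mathrm{Aff}(V)$ is crystallographic if and only if it extends to an algebraic embedding $\bar\rho:H\to\mathrm{Aff}(V)$ under which $U$ acts simply transitively.

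The group $U$ is the *unipotent shadow*. We fix a Levi decomposition $H=T\ltimes U$ with $T$ reductive, possibly disconnected [7]. Let $\mathfrak u$ be the Lie algebra of $U$. Then $T$ acts faithfully on $\mathfrak u$, and its centralizer in $U$ is $U^T=\exp\mathfrak u^T$.

**Left-symmetric products.** Let $\mathcal L(\mathfrak u)$ be the real algebraic set of bilinear products $x\cdot y=L_xy$ on $\mathfrak u$ such that
$$x\cdot y-y\cdot x=[x,y],\qquad [L_x,L_y]=L_{[x,y]},\qquad L_x^{\,n}=0 .$$
An automorphism $\phi$ of $\mathfrak u$ acts on products by $(\phi p)(x,y)=\phi\,p(\phi^{-1}x,\phi^{-1}y)$. In particular $H$ acts, through $\mathrm{Ad}$.

Identify $V$ with $\mathfrak u$. For $p\in\mathcal L(\mathfrak u)^T$, the vector fields $v\mapsto L_xv+x$ define a unipotent affine action of $U$. The orbit of $0$ is open. It is also closed, as are all orbits of unipotent groups on affine space. The stabilizer is a zero-dimensional unipotent group, so the action is simply transitive.

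Letting $T$ act by $\mathrm{Ad}$ extends this action to a faithful algebraic action $\bar\rho_p$ of $H$. Its restriction $\rho_p$ to $\Gamma$ is crystallographic.

The following refines the description for nilpotent groups in [3, §3.6].

**Theorem 2.1.** *The map $p\mapsto\rho_p$ induces a homeomorphism*
$$\mathcal L(\mathfrak u)^T/\,U^T\ \approx\ \mathcal D_c(\Gamma).$$

*Proof.* Let $\rho\in\mathrm{Hom}_c(\Gamma)$. Since $T$ is reductive, $\bar\rho(T)$ fixes a point $v\in V$. Consider the affine isomorphism
$$a_v:\mathfrak u\to V,\qquad a_v(x)=v+\tfrac{d}{ds}\big|_{s=0}\,\bar\rho(\exp sx)v .$$
In the action $a_v^{-1}\bar\rho\,a_v$, the vector field of $x$ takes the value $x$ at the origin, and $T$ acts by $\mathrm{Ad}$. So this action equals $\bar\rho_p$ for a unique $p=p(\rho,v)\in\mathcal L(\mathfrak u)^T$.

By simple transitivity, the fixed points of $\bar\rho(T)$ are the points $\bar\rho(c)v$ with $c\in U^T$. We have $a_{\bar\rho(c)v}=\bar\rho(c)\,a_v\,\mathrm{Ad}(c)^{-1}$, whence
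$$p(\rho,\bar\rho(c)v)=\mathrm{Ad}(c)\,p(\rho,v).$$
Moreover $p(\rho_p,0)=p$, and $p(\rho,v)$ does not change when the pair $(\rho,v)$ is moved by an affine transformation. Thus the map in the theorem is a well defined bijection. It is clearly continuous.

It remains to choose $v$ so that $p(\rho,v)$ depends continuously on $\rho$. Write elements of $H$ as $t\exp x$. Let $\mathcal F$ be the span of the products of a matrix entry of $\mathrm{Ad}(t)\oplus1$ with a polynomial in $x$ of degree at most $n$. This finite dimensional space of regular functions contains the entries of every $\bar\rho_p$, hence those of every $\bar\rho$.

As $\Gamma$ is Zariski dense, the evaluations at elements of $\Gamma$ span $\mathcal F^*$. So applying any fixed functional in $\mathcal F^*$ to the entries of $\bar\rho$ gives a matrix which depends continuously on $\rho$. We use this twice.

First, differentiation along $x\in\mathfrak u$ shows that $d\bar\rho(x)$ is continuous in $\rho$. Second, restriction to $T$ followed by the Reynolds operator shows that the $T$-equivariant projection of $V\oplus\mathbb R$ onto its invariants is continuous in $\rho$. This projection sends $(0,1)$ to $(v(\rho),1)$, where $v(\rho)$ is fixed by $\bar\rho(T)$. Hence $\rho\mapsto p(\rho,v(\rho))$ is continuous. $\square$

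**Corollary 2.2.** *If $U^T$ acts trivially on $\mathcal L(\mathfrak u)^T$, for instance if $U^T$ is central in $U$, then $\mathcal D_c(\Gamma)$ is homeomorphic to a real affine algebraic set. In particular it is Hausdorff.*

## 3. Separation Properties

### 3.1 Shadows of class two

**Theorem 3.1.** *Suppose that $U$ has nilpotency class two and that $U^T$ is not abelian. Then $\mathcal D_c(\Gamma)$ contains a sequence with uncountably many limits. In particular, the deformation space of every nilmanifold of class two is nonempty and not Hausdorff.*

*Proof.* Choose $g,y\in\mathfrak u^T$ with $z=[g,y]\neq0$. The ideal $\mathfrak u'=[\mathfrak u,\mathfrak u]$ is central, so $g$ and $y$ are independent modulo $\mathfrak u'$. Since $T$ is reductive, there are $T$-invariant linear forms $\alpha,\eta$, vanishing on $\mathfrak u'$, with
$$\alpha(g)=1,\qquad\alpha(y)=0,\qquad\eta(y)=1.$$
For $w\in\mathbb Ry+\mathbb Rz$, define a $T$-invariant product
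$$p_w(x,x')=\tfrac12[x,x']-\tfrac12\eta(x')[x,y]-\tfrac12\eta(x)[x',y]+\alpha(x)\alpha(x')\,w .$$

Its commutator is the Lie bracket. It vanishes if either argument lies in $\mathfrak u'$, and also if the second argument is $y$. Its values lie in $\mathfrak u'+\mathbb Ry$. Hence $L_xL_{x'}=0=L_{[x,x']}$ for all $x,x'$, and $p_w\in\mathcal L(\mathfrak u)^T$.

For $x_0\in\mathfrak u$, the automorphism $\mathrm{Ad}(\exp x_0)=1+\mathrm{ad}\,x_0$ is the identity on $\mathfrak u'$ and on $\mathfrak u/\mathfrak u'$. It therefore changes $p_w$ only by adding the term $\alpha(x)\alpha(x')[x_0,w]$. This has two consequences.

First, each $p_{sz}$ is fixed by $U$. So the classes $[p_{sz}]$, $s\in\mathbb R$, are pairwise distinct.

Second, for $\varepsilon\ne0$,
$$\mathrm{Ad}\big(\exp(\tfrac s\varepsilon g)\big)\,p_{\varepsilon y}=p_{\varepsilon y+sz}.$$
As $\varepsilon\to0$, the classes $[p_{\varepsilon y}]$ thus converge to $[p_{sz}]$ for every $s$. Theorem 2.1 completes the proof. $\square$

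### 3.2 Deformation spaces in dimension three

**The Heisenberg algebra.** Write $\mathfrak h=W\oplus\mathbb Rz$, where $W$ is a plane with area form $\omega$, the element $z$ is central, and $[x,x']=\omega(x,x')z$ on $W$. For $v\in W$ put $\alpha_v=\omega(v,\cdot)$.

**Lemma 3.2.** *For every product in $\mathcal L(\mathfrak h)$ we have $z\cdot\mathfrak h=\mathfrak h\cdot z=0$.*

*Proof.* Since $z$ is central, it suffices to show that $L_z=0$. Otherwise $L$ is faithful. By Engel's theorem, $L(\mathfrak h)$ is then the full algebra of strictly upper triangular matrices in some basis $e_1,e_2,e_3$ of $\mathfrak h$.

Choose $X,Y$ with $L_X=E_{12}$ and $L_Y=E_{23}$, and put $Z=[X,Y]$. Then $L_Z=E_{13}$, and $X,Y,Z$ is a basis. In coordinates,
$$Z=X\cdot Y-Y\cdot X=Y_2e_1-X_3e_2 .$$
The equation $X\cdot Z=Z\cdot X$ reads $-X_3e_1=X_3e_1$. The equation $Y\cdot Z=Z\cdot Y$ reads $0=Y_3e_1$. So $X,Y,Z$ all lie in the span of $e_1,e_2$, a contradiction. $\square$

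**Proposition 3.3.** *The space $\mathcal L(\mathfrak h)$ is homeomorphic to*
$$\mathcal Q=\{(v,\beta)\in W\times S^2W^*\mid\beta(v,v)=0\}.$$
*The product belonging to $(v,\beta)$ is given on $W$ by*
$$x\cdot x'=\alpha_v(x)\alpha_v(x')\,v+\big(\tfrac12\omega(x,x')+\beta(x,x')\big)z .$$
*For $g\in W$, the element $\exp g$ acts by $(v,\beta)\mapsto(v,\beta+\omega(g,v)\,\alpha_v^2)$.*

*Proof.* By Lemma 3.2, a product in $\mathcal L(\mathfrak h)$ induces a commutative product $q$ on $W=\mathfrak h/\mathbb Rz$, whose multiplication operators commute and are nilpotent. If $q\neq0$, these operators are multiples of a single nilpotent operator of rank one. Commutativity then gives $q=c\,\alpha_v^2\,v$, where $v$ spans the image and $c\neq0$.

Rescaling $v$ by the real cube root of $c$, we get $q=\alpha_v^2\,v$ for a unique $v$. The case $q=0$ corresponds to $v=0$. The map $v\mapsto\alpha_v^2\,v$ is proper and injective, so it is a homeomorphism onto its image.

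The $z$-component of the product is a form $b=\tfrac12\omega+\beta$ with $\beta$ symmetric. For any product of this shape the operators $L_x$ are nilpotent, and
$$x\cdot(x'\cdot x'')=b(x,v)\,\alpha_v(x')\,\alpha_v(x'')\,z .$$
The remaining condition $[L_x,L_{x'}]=0$ says that this expression is symmetric in $x,x'$. That holds exactly when $b(\cdot,v)$ is a multiple of $\alpha_v$, that is, when $\beta(v,v)=0$.

The last assertion follows from $\mathrm{Ad}(\exp g)x=x+\omega(g,x)z$. $\square$

Two points of a space are called *inseparable* if they do not have disjoint neighbourhoods.

**Corollary 3.4.** *If $\Gamma$ is a lattice in the Heisenberg group, then*
$$\mathcal D_c(\Gamma)\approx\mathcal Q\big/\big\{(v,\beta)\sim(v,\beta+t\alpha_v^2),\ t\in\mathbb R\big\}.$$
*Two distinct points are inseparable if and only if they are of the form $[0,\beta]$ and $[0,\beta']$, and there is $e\in W\setminus\{0\}$ with $\beta(e,e)=0$ and $\beta'-\beta\in\mathbb R\alpha_e^2$.*

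*Proof.* The first statement combines Theorem 2.1 and Proposition 3.3. The classes of $(v,\beta)$ and $(v',\beta')$ are inseparable exactly when there are sequences in $\mathcal Q$ with
$$(v_i,\beta_i)\to(v,\beta),\qquad(v_i,\beta_i+t_i\alpha_{v_i}^2)\to(v',\beta').$$
This forces $v=v'$. If $v\ne0$, the $t_i$ converge, and the classes coincide. If $v=0$ and $\beta\neq\beta'$, then $v_i\ne0$ for large $i$, and any limit point $e$ of $v_i/|v_i|$ has the stated properties.

Conversely, if $\beta(e,e)=0$ and $\beta'=\beta+t\alpha_e^2$, take $v_i=e/i$, $\beta_i=\beta$ and $t_i=ti^2$. $\square$

**The classification.** Every three-dimensional affine crystallographic group is virtually polycyclic [5], so Chapter 2 applies to all of them.

**Theorem 3.5.** *Let $\Gamma$ be an affine crystallographic group of dimension three. If $\Gamma$ is nilpotent and not abelian, then $\mathcal D_c(\Gamma)$ is not Hausdorff. In all other cases it is homeomorphic to a real affine algebraic set.*

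*Proof.* The first case is contained in Theorem 3.1. If $U$ is abelian, Corollary 2.2 applies. There remains the case $\mathfrak u=\mathfrak h$ and $T\ne1$.

The automorphisms of $\mathfrak h$ which are trivial on $W=\mathfrak h/\mathbb Rz$ form a unipotent group. Hence the reductive group $T$ acts faithfully on $W$.

Let $p=(v,\beta)\in\mathcal L(\mathfrak h)^T$, and let $g\in W$ be the image of an element of $\mathfrak h^T$. Then $T$ fixes $g$, and therefore also fixes $q(g,g)=\omega(v,g)^2v$. If $\omega(v,g)\ne0$, these two vectors span $W$, contradicting $T\ne1$. So $\omega(g,v)=0$.

By Proposition 3.3, $U^T$ acts trivially on $\mathcal L(\mathfrak h)^T$, and Corollary 2.2 applies again. $\square$

**Corollary 3.6.** *Let $M$ be the torus bundle over the circle with monodromy $B\in\mathrm{GL}_2(\mathbb Z)$. Then $\mathcal D_c(M)$ fails to be Hausdorff if and only if $B$ is unipotent and $B\ne1$.*

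*Proof.* The group $\pi_1M=\mathbb Z^2\rtimes_B\mathbb Z$ acts crystallographically on $\mathbb R^2\times\mathbb R$, with quotient $M$. Here $\mathbb Z^2$ acts by translations, and the generator of $\mathbb Z$ acts by $(x,t)\mapsto(Bx,t+1)$. This group is nilpotent and not abelian exactly for the stated $B$. $\square$

### 3.3 The restriction map

We finally show that the strata cannot be dropped from Theorem 1.5.

**Theorem 3.7.** *There is a torsionfree affine crystallographic group $\Delta$ of dimension five, with a nilpotent subgroup $\Gamma$ of index two, such that the continuous bijection $r:\mathcal D_c(\Delta)\to\mathcal D_c(\Gamma)^{\Delta/\Gamma}$ is not a homeomorphism.*

*Proof.* Let $\mathfrak u$ have basis $g,a,b,c,d$ and nonzero brackets $[g,a]=b$, $[g,c]=d$. Let $\tau$ be the automorphism which fixes $a,d$ and negates $g,b,c$. Put $T=\{1,\tau\}$ and $H=T\ltimes U$.

The subgroup
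$$\Gamma=\exp(2\mathbb Za+\mathbb Zb+\mathbb Zc+\mathbb Zd)\rtimes\exp(\mathbb Zg)$$
is a lattice in $U$. It is normalized by $\delta=\exp(a)\tau$, and $\delta^2=\exp(2a)\in\Gamma$. Put $\Delta=\Gamma\cup\Gamma\delta$. The $a$-coordinate extends to a homomorphism $H\to\mathbb R$, which takes odd integer values on $\Gamma\delta$. So $\Delta$ is torsionfree.

The group $H$ is the real algebraic hull of $\Delta$, and $U$ is that of $\Gamma$. By Theorem 2.1, $r$ identifies with the natural map $\mathcal L(\mathfrak u)^T/U^T\to\mathcal L(\mathfrak u)/U$, regarded as a map onto its image.

For $\varepsilon,s\in\mathbb R$, define $p_{\varepsilon,s}$ by the following products of basis vectors, all others being zero:
$$g\cdot a=-b,\quad a\cdot g=-2b,\quad c\cdot g=-d,\quad a\cdot b=b\cdot a=\varepsilon c,\quad a\cdot a=sd .$$
This product is $\tau$-invariant, and its commutator is the Lie bracket. The operators $L_x$ are strictly triangular in the given basis. The only triple product $x\cdot(x'\cdot x'')$ of basis vectors which can be nonzero is $a\cdot(g\cdot a)=-\varepsilon c$. Hence $[L_g,L_a]=L_b$, and all other pairs of basis operators commute. Since $L_d=0$, we conclude that $p_{\varepsilon,s}\in\mathcal L(\mathfrak u)^T$. In particular, $\Delta$ is affine crystallographic.

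The automorphism $\phi_t=\mathrm{Ad}(\exp tg)$ sends $a$ to $a+tb$ and $c$ to $c+td$, and fixes $g,b,d$. The product $\phi_t\,p_{\varepsilon,0}$ differs from $p_{\varepsilon,0}$ only in the entries
$$a\cdot b=b\cdot a=\varepsilon(c+td),\qquad a\cdot a=-2t\varepsilon\,(c+td).$$
Take $\varepsilon=-1/(2t^2)$ and let $t\to\infty$. Then $\phi_t\,p_{\varepsilon,0}\to p_{0,1}$. Therefore $[p_{\varepsilon,0}]\to[p_{0,1}]$ in $\mathcal D_c(\Gamma)$.

On the other hand, $\mathfrak u^T=\mathbb Ra+\mathbb Rd$ is abelian, so $U^T$ fixes it pointwise. For every $T$-invariant product we have $a\cdot a\in\mathfrak u^T$. Thus $p\mapsto p(a,a)$ descends to a continuous function $\mathcal D_c(\Delta)\to\mathfrak u^T$. It vanishes at every $[p_{\varepsilon,0}]$ and takes the value $d$ at $[p_{0,1}]$. Hence $[p_{\varepsilon,0}]$ does not converge to $[p_{0,1}]$ in $\mathcal D_c(\Delta)$, and $r^{-1}$ is not continuous. $\square$
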